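\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\rm\bfseries{Remark}}

\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}

\title[Powers of Dehn twists]{On powers of Dehn twists along sparse collections of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short ping-pong proof that the $D$-th powers, $D\geq 2$, of the
Dehn twists along finitely many curves generate a right angled Artin group,
provided that each curve is crossed once by a proper arc missing the others.
Funar's theorem on sparse collections follows, with a correction to its
hypothesis. We then show that a correction is unavoidable: as printed, the
theorem fails for every $D\geq 2$, even for homologically independent curves.
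\end{abstract}

\maketitle

\section{Introduction and statements}

The purpose of this note is to simplify the proof of the main theorem of
Funar's paper \cite{Fu}, and to correct its statement.

Throughout, $S=\Sigma_{g,d}$ is a compact connected oriented surface of genus
$g$ with $d\geq 1$ boundary components, $M(S)$ is its mapping class group
relative to the boundary, and $T_a$ is the Dehn twist along $a$. A
{\em collection} is a finite set $A$ of pairwise non-isotopic simple closed
curves in the interior of $S$, pairwise in minimal position and without triple
points. We write $F(A)$ for a regular neighborhood of their union. The
components of $F(A)$ partition $A$ into its {\em components}. An integer
$D\geq 2$ is fixed.

\begin{defn}
Let $M(S)(A;D)=\langle T_a^D,\ a\in A\rangle\subset M(S)$. The {\em natural map}
is the surjection $w_a\mapsto T_a^D$ onto this group from the right angled
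Artin group
\[ H(A)=\langle w_a,\ a\in A \mid w_aw_b=w_bw_a \mbox{ if } a\cap b=\emptyset\rangle. \]
\end{defn}

Koberda \cite{Kob} showed that, for essential curves, the natural map is
injective once $D$ is large in terms of $A$. Explicit bounds are due to Seo
\cite{Seo} and Runnels \cite{Run}. For small exponents the curves must be
restricted. Humphries \cite{Hum} obtained free products of free abelian groups
from certain collections without complementary disks, and
Medeto\u{g}ullar{\i}, Dalyan and Yurtta\c{s} \cite{MDY} did so for certain
curves in a punctured disk. Crisp and Paris \cite{CP}, in their solution of the
Tits conjecture, proved injectivity for all $D\geq 2$ for the cores of a
plumbing of annuli along a Coxeter graph. Funar adapted their argument to an
arbitrary collection $A$ on the surface $F(A)$ (\cite{Fu}, Proposition 2.8).
To pass from $F(A)$ to $S$ he introduced the following notion.

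\begin{defn}[\cite{Fu}]\label{sparse}
Let $A$ be connected. Choose paths $\gamma_a$ in $F(A)$ from a base point $p$
to the curves $a\in A$, and let $O(A)\subset\pi_1(F(A),p)$ be generated by the
loops $\gamma_aa\gamma_a^{-1}$. One calls $A$ {\em sparse} if the paths can be
chosen so that $\pi_1(F(A),p)\to\pi_1(S,p)$ is injective on $O(A)$.
\end{defn}

As in the proof given in \cite{Fu}, we take $p$ on $\partial S$, stretching
$F(A)$ along an arc to reach it. Then $M(S)$ acts on $\pi_1(S,p)$, and $H(A)$
acts compatibly on $\pi_1(F(A),p)$.

Theorem 1.10 of \cite{Fu} asserts that $M(S)(A;D)$ is a right angled Artin
group whenever $A$ is sparse and $O(A)\neq 1$. {\em We do not prove this
literal statement, because it is false} (Theorem \ref{counter} below). The last
step of its proof applies the injectivity assumption to elements $w(z)z^{-1}$,
with $w\in H(A)$ and $z\in O(A)$, and these need not lie in $O(A)$. The repair
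is to adjoin them.

\begin{defn}
For connected $A$, let $\widehat O(A)\subset\pi_1(F(A),p)$ be generated by the
subgroups $w(O(A))$, $w\in H(A)$. We call $A$ {\em strongly sparse} if
Definition \ref{sparse} holds with $\widehat O(A)$ in place of $O(A)$. An
arbitrary collection is strongly sparse if its components are.
\end{defn}

\begin{thm}[Funar's theorem, corrected]\label{main}
If $D\geq 2$ and $A$ is a strongly sparse collection on $S$, then the natural
map $H(A)\to M(S)(A;D)$ is an isomorphism.
\end{thm}

This covers the sparse collections with $O(A)$ invariant under $H(A)$, and all
collections without complementary disks (Corollary \ref{nodisk}). We deduce it
from a statement whose hypothesis can be read off a picture, and which allows
complementary disks.

\begin{defn}
{\em Dual arcs} for $A$ are pairwise disjoint properly embedded arcs
$\delta_a\subset S$, $a\in A$, such that $\delta_a$ meets $a$ transversely in
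one point and misses all other curves of $A$.
\end{defn}

\begin{thm}\label{dual}
If $D\geq 2$ and $A$ has dual arcs in $S$, then the natural map
$H(A)\to M(S)(A;D)$ is an isomorphism.
\end{thm}

A connected collection always has dual arcs in $F(A)$: for each $a$, cut across
one of the bands along $a$. So Theorem \ref{dual} contains the results on
plumbings from \cite{CP,Fu} quoted above.

\begin{rem}
The proofs in \cite{CP,Fu} choose generators of a free groupoid, compute the
action of the twists on them, and follow normal forms through a case analysis.
Ours needs one lemma on separation in the universal cover and no computation.
Two ideas in it are borrowed. The sets $X_a$ below are a geometric version of
the condition ``has a square in $\alpha_a$'' of Crisp and Paris. The concluding
induction is the usual ping-pong argument for right angled Artin groups (see
\cite{Kob}), which we reproduce. Related ping-pong sets occur in \cite{Seo},
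defined by crossings of lifted geodesics, and in \cite{MDY}, defined by
``witness arcs''. The advantage of dual arcs is that $\delta_b$ is fixed by
every twist other than $T_b$, including those that do not commute with $T_b$.
\end{rem}

Our last result shows that the printed hypothesis is insufficient, even if it
is imposed for all choices of paths, and even if one asks only for an abstract
isomorphism.

\begin{thm}\label{counter}
For all $D\geq 2$ and $g\geq 0$ there is a connected collection $A$ of
homologically independent curves on $S=\Sigma_{g,2D+5}$ which is sparse for
every choice of the paths $\gamma_a$, and such that $M(S)(A;D)$ is not
isomorphic to any right angled Artin group.
\end{thm}

\begin{rem}
Kapovich \cite{Ka} uses the printed theorem to embed right angled Artin groups
in groups of Hamiltonian symplectomorphisms. He derives sparseness from
homological independence, but he checks the latter by exhibiting an arc dual to
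each curve. Theorem \ref{dual}, with Remark \ref{disjoint}, therefore supplies
what he needs. The results of \cite{Fu} on power quotients do not depend on the
theorem discussed here.
\end{rem}

\section{Right angled Artin groups generated by powers of twists}

\subsection{Proof of Theorem \ref{dual}}
We use one standard fact: lifts to the universal cover of two simple closed
curves in minimal position meet at most once (\cite{FM}, Proposition 1.7 and
Lemma 1.8).

Let $x_a$ be a parallel copy of $\delta_a$, disjoint from all the dual arcs.
Represent $T_a$ by the linear twist in a thin annulus
$N_a\cong S^1\times[0,1]$ around $a$. We choose $N_a$ so that it misses the
curves and dual arcs which $a$ misses, meets each of $\delta_a$ and $x_a$ in
one fiber $\{\ast\}\times[0,1]$, and meets the curves crossing $a$ in fibers.

Call {\em walls} the lifts of the dual arcs to the universal cover
$\widetilde S$. Walls are pairwise disjoint, and each of them cuts
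$\widetilde S$ in two. A lift of $a$ is a line which crosses one wall per
period, and all these walls lie over $\delta_a$. Two walls that are consecutive
along a lift of $a$ form an {\em $a$-pair}.

The group $M(S)$ acts on the set $X$ of homotopy classes, relative to the
endpoints, of paths with endpoints in $\partial S\setminus\bigcup_a\delta_a$.
Put
\[ X_a=\{x\in X \,:\, \mbox{each wall of some $a$-pair separates the endpoints of a lift of } x\}. \]
The arc $x_a$ belongs to no $X_b$, since its lifts meet no wall.

\begin{lem}\label{ping}
Let $a\in A$ and $|n|\geq 2$. Then:
\begin{enumerate}
\item $T_a^n(X_b)\subset X_b$, if $b\in A$ is disjoint from $a$;
\item $T_a^n(x_a)\in X_a$;
\item $T_a^n(X_b)\subset X_a$, if $b\in A\setminus\{a\}$ crosses $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a lift of $T_a^n$ to $\widetilde S$. For every $b\neq a$ it permutes
the walls over $\delta_b$. If $b$ is disjoint from $a$ it also permutes the
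lifts of $b$, hence the $b$-pairs. This gives (1).

Let $\beta$ be either a lift of $x_a$ or, for $b$ crossing $a$, the segment of
a lift of $b$ between the two walls of a $b$-pair. We claim that
\begin{equation}\label{star}
\mbox{$f(\beta)$ crosses each wall of some $a$-pair exactly once.}\tag{$*$}
\end{equation}
Indeed, $\beta$ crosses some lift of $a$ exactly once, so it meets the
corresponding strip $\widetilde N$ over $N_a$ in a single fiber. The image of
this fiber runs for $|n|\geq 2$ periods along the strip $f(\widetilde N)$, and
crosses $|n|$ consecutive walls once each. The rest of $f(\beta)$ avoids these
walls. For they enter no other strip over $N_a$, and outside the strips
$f(\beta)$ projects into $x_a$ or $b$, which miss $\delta_a$. This proves
\eqref{star}, and (2) with it.

For (3), suppose that each wall of the $b$-pair $U,V$ separates the endpoints
of a lift of $x$. These two walls cut $\widetilde S$ into a middle region,
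crossed by the segment $\beta$, and two closed outer regions
$\mathcal U,\mathcal V$, which contain one endpoint each. Let $W$ be either
wall of the $a$-pair given by \eqref{star}. It meets $f(\beta)$, and it is
disjoint from $f(U)$ and $f(V)$, because these are walls over $\delta_b$. Hence
$W$ misses the connected sets $f(\mathcal U)$ and $f(\mathcal V)$. The arc
$f(\beta)$ joins these sets and crosses $W$ once, so $W$ separates them. Thus
$T_a^n(x)\in X_a$.
\end{proof}

{\em End of proof of Theorem \ref{dual}.}
Write a nontrivial $w\in H(A)$ as $w_{a_l}^{n_l}\cdots w_{a_1}^{n_1}$ with $l$
minimal, so that $|Dn_j|\geq 2$ for all $j$, and put $x=x_{a_1}$. We show that
for $1\leq j\leq l$ there is an index $i\leq j$ such that
\[ w_{a_j}^{n_j}\cdots w_{a_1}^{n_1}(x)\in X_{a_i}
\quad\mbox{and}\quad a_i \mbox{ is disjoint from } a_{i+1},\ldots,a_j. \]
For $j=1$ this is Lemma \ref{ping}(2). Suppose that $i$ works for $j<l$. Then
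$a_{j+1}\neq a_i$, since otherwise two factors of $w$ could be merged. If
$a_{j+1}$ is disjoint from $a_i$, then $i$ works for $j+1$ by Lemma
\ref{ping}(1). If it crosses $a_i$, then the index $j+1$ works by Lemma
\ref{ping}(3).

So $w(x)$ belongs to some $X_b$, while $x$ belongs to none. Hence $w$ is
nontrivial in $M(S)$. \qed

\begin{rem}
The proof applies word for word to the powers $T_a^{D(a)}$ with
$|D(a)|\geq 2$. For $S=F(A)$ this gives Proposition 2.11 of \cite{Fu}.
\end{rem}

\begin{rem}\label{disjoint}
Disjointness of the dual arcs can always be arranged. Each $\delta_a$ consists
of two half-arcs joining a point of $a$ to $\partial S$ in the complement of
the curves. Redraw the half-arcs one at a time, each avoiding those already
redrawn. This is possible because cutting a complementary region along an arc
that ends on $\partial S$ leaves only pieces that still meet $\partial S$.
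\end{rem}

\subsection{Proof of Theorem \ref{main}}
The passage from $F(A)$ to $S$ uses three classical facts.
\begin{enumerate}
\item[(a)] Homotopic essential simple closed curves are isotopic
(\cite{FM}, Proposition 1.10).
\item[(b)] The center of a right angled Artin group is generated by those
standard generators which commute with all the others (\cite{Ser}).
\item[(c)] The twists along $m$ disjoint, pairwise non-isotopic, homotopically
nontrivial curves generate $\Z^m$ (\cite{FM}, Lemma 3.17).
\end{enumerate}

Let $K$ be the kernel of the natural map. Suppose first that $A$ is connected
and has at least two elements. By Theorem \ref{dual}, $H(A)$ is a subgroup of
$M(F(A))$. An element $w\in K$ acts trivially on $\pi_1(S,p)$, hence on
$\widehat O(A)$, which embeds in it equivariantly. By (a), $w$ fixes the
isotopy class in $F(A)$ of every $a\in A$, so it commutes with every $T_a$ in
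$M(F(A))$. Thus $w$ is central in $H(A)$, and $w=1$ by (b).

In general, $H(A)$ is the direct product of the groups $H(A')$ over the
components $A'$ of $A$. If $A'$ has at least two elements, then
$[K,H(A')]\subset K\cap H(A')=1$. The other factors are central. Hence $K$ is
central, and by (b) it lies in the subgroup generated by the $w_a$ with $a$
disjoint from all other curves. These curves are homotopically nontrivial by
sparseness, so $K=1$ by (c). \qed

\begin{cor}\label{nodisk}
If $D\geq 2$ and no component of $S\setminus\bigcup_{a\in A}a$ is an open disk,
then the natural map $H(A)\to M(S)(A;D)$ is an isomorphism.
\end{cor}

\begin{proof}
No boundary curve of $F(A)$ bounds a disk in $S$, since an innermost one would
give a complementary disk. By van Kampen's theorem every component of $F(A)$ is
$\pi_1$-injective in $S$. Hence $A$ is strongly sparse.
\end{proof}

\section{Sparse collections which do not give right angled Artin groups}

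\subsection{The collection}
We begin with $g=0$. Put $n=2D+2$. In the disk $\{|z|\leq 3\}\subset\mathbb C$
mark the points $1$, $-1$ and $q_k=2e^{2\pi ik/n}$, where $0\leq k<n$. Let
$S=\Sigma_{0,n+3}$ be obtained by replacing the marked points with small holes.
For $0\leq k\leq n$ consider the arc
\[ \alpha_k(t)=(1+t)\,e^{ik\theta(t)},\qquad
\theta(t)=\pi(1-t)+\frac{2\pi t}{n},\qquad 0\leq t\leq 1, \]
which joins $(-1)^k$ to $q_k$, with $q_n=q_0$. Let $c_k\subset S$ be the
boundary of a thin disk around $\alpha_k$, and let $b$ be the circle $|z|=3/2$.
Our collection is
\[ A=\{b,c_0,\ldots,c_{n-1}\}, \]
isotoped into minimal position without triple points. Set $G=M(S)(A;D)$,
$s=T_b^D$ and $t_k=T_{c_k}^D$ for $0\leq k\leq n$.

As $0<\theta(t)<2\pi$, the arcs $\alpha_k$ and $\alpha_{k+1}$ are disjoint.
Moreover, $\alpha_n(t)=(1+t)e^{-2\pi iDt}$ is obtained from $\alpha_0$ by
twisting $D$ times along $b$. Therefore
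\begin{equation}\label{chain}
\langle t_k,t_{k+1}\rangle\cong\Z^2\quad(0\leq k<n),\qquad
t_n=s^{\pm1}t_0s^{\mp1}.
\end{equation}

\begin{lem}\label{forget}
For $0\leq k<n$ there is a homomorphism $\rho_k$ from $G$ onto a free group of
rank two which sends $s,t_k$ to a basis and kills $t_j$ for $0\leq j<n$,
$j\neq k$.
\end{lem}

\begin{proof}
Cap the holes at $1,-1,q_k$ with once-marked disks and the holes at the other
$q_j$ with disks. This gives a homomorphism from $M(S)$ to the braid group
$B_3$. For $j\neq k$ the curve $c_j$ now bounds a once-marked disk, so its
twist becomes trivial. The curves $b$ and $c_k$ surround the arcs $[-1,1]$ and
$\alpha_k$, which meet only at a common endpoint. Their twists are thus
$\sigma_1^2$ and $\sigma_2^2$, for a standard pair of generators of $B_3$. The
usual map $B_3\to SL(2,\Z)$ sends $\sigma_1^{2D}$ and $\sigma_2^{2D}$ to
$\left(\begin{smallmatrix}1&2D\\0&1\end{smallmatrix}\right)$ and
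$\left(\begin{smallmatrix}1&0\\-2D&1\end{smallmatrix}\right)$, which are well
known to generate a free group of rank two.
\end{proof}

\begin{lem}\label{issparse}
The collection $A$ is connected, homologically independent, and sparse for
every choice of paths.
\end{lem}

\begin{proof}
By Lemma \ref{forget}, $t_k$ does not commute with $s$, so $c_k$ meets $b$ and
$A$ is connected. The loops around the holes at $1,-1,q_0,\ldots,q_{n-1}$ form
a basis $e_+,e_-,f_0,\ldots,f_{n-1}$ of $H_1(S)$. The classes $[b]=e_++e_-$
and $[c_k]=e_\pm+f_k$ are clearly independent.

For any choice of paths, the image of $O(A)$ in the free group $\pi_1(S,p)$ has
$n+1$ generators and maps onto $\Z^{n+1}$, so it is free of rank $n+1$. The
group $O(A)$ is free of rank at most $n+1$. Since finitely generated free
groups are Hopfian, it maps isomorphically onto its image.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
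By Lemma \ref{forget}, the exponent sums $\eta,\xi_0,\ldots,\xi_{n-1}$ in the
generators $s,t_0,\ldots,t_{n-1}$ are well defined on $G$. They identify
$H_1(G)$ with $\Z^{n+1}$. If $u,v\in G$ commute, then $\rho_k(u)$ and
$\rho_k(v)$ are powers of one element, so that
$\eta(u)\xi_k(v)=\eta(v)\xi_k(u)$ for every $k$. In other words,
\begin{equation}\label{prop}
\eta(u)\,[v]=\eta(v)\,[u]\quad\mbox{in } H_1(G).
\end{equation}

Suppose that $G$ is a right angled Artin group. Some standard generator $u$ has
$\eta(u)\neq 0$. Standard generators are independent in $H_1(G)$, so by
\eqref{prop} no other one commutes with $u$. Hence $G=\langle u\rangle * L_0$,
where $L_0$ is generated by the remaining standard generators.

By the Kurosh subgroup theorem (see \cite{LS}), the group
$\langle t_0,t_1\rangle\cong\Z^2$ lies in a conjugate $L$ of $L_0$. A free
factor is malnormal: $hLh^{-1}\cap L\neq 1$ implies $h\in L$. So \eqref{chain}
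gives successively $t_2,\ldots,t_n\in L$, and then $s\in L$. Thus $G=L$, which
is absurd. Together with Lemma \ref{issparse} this settles the case $g=0$.

For $g>0$, attach $g$ handles in the region $5/2<|z|<3$. The part of the
surface with $|z|\leq 5/2$ contains $A$, and its complement is neither a disk
nor an annulus. Its mapping class group therefore embeds in $M(\Sigma_{g,n+3})$
(\cite{FM}, Theorem 3.18), so $G$ is unchanged. Its fundamental group and first
homology embed as well, so Lemma \ref{issparse} still holds. \qed

\begin{rem}
The radial segment from $q_k$ to the outer boundary crosses $c_k$ once and
misses the other curves of $A$. Only $b$ lacks a dual arc. So the hypothesis of
Theorem \ref{dual} cannot be dropped even for a single curve.
\end{rem}

\end{document}
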